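\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\cl}{\mathsf{cl}}

\title[Zeta functions of sofic-Dyck shifts]{Zeta functions of sofic-Dyck shifts:\\ exponents and realization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sofic-Dyck shift, zeta function, visibly pushdown language,
algebraic series, specification property}

\begin{document}

\begin{abstract}
B\'eal, Blockelet and Dima proved that the zeta function of a sofic-Dyck
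shift is algebraic. We show that the possible orders of its dominant
singularity are exactly the numbers $2-2^{-k}$ and the dyadic rationals
at least $2$. We also prove a converse to their theorem: the zeta
functions of sofic-Dyck shifts with the specification property are
exactly the algebraic series which satisfy the orbit condition and the
Perron condition known for mixing shifts of finite type. Finally, we
show that algebraicity fails for shifts with a deterministic one-counter
language.
\end{abstract}

\maketitle

\section{Introduction}

The zeta function of a shift is the series $\exp\sum_{n\geq1}p_nz^n/n$,
where $p_n$ is the number of points of period $n$. It is rational for
shifts of finite type, by a result of Bowen and Lanford, and for sofic
shifts, by a result of Manning (see \cite{LM}). For mixing shifts of
finite type one also knows which series occur. The answer was
conjectured by Boyle and Handelman \cite{BH} and proved by Kim, Ormes
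and Roush \cite{KOR}.

Shifts defined by matching parentheses usually have irrational zeta
functions. Keller \cite{Keller} treated the Dyck shifts, and Krieger and
Matsumoto \cite{KM} the Markov-Dyck shifts. In \cite{BBD}, B\'eal,
Blockelet and Dima introduced the sofic-Dyck shifts, whose blocks form a
visibly pushdown language. They gave a formula for the zeta function,
deduced that it is algebraic, and conjectured that it is $\N$-algebraic,
that is, the generating series of an unambiguous context-free language.
The conjecture was proved by B\'eal and Dima \cite{BD}. Together with a
theorem of Banderier and Drmota \cite{BaDr}, this shows that the
exponent $c$ defined by
\[
\zeta_X(z)\sim\kappa\,(1-z/\rho)^{-c}\qquad(z\to\rho^-),
\]
where $\rho$ is the radius of convergence, is a dyadic rational.

In this paper, we first determine the exponents which occur
(Theorem~\ref{theorem.exponent}). They form the set
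\[
\E=\Bigl\{1,\ \frac32,\ \frac74,\ \frac{15}8,\dots\Bigr\}
\ \cup\ \bigl\{c\in\Z[\tfrac12]\ \big|\ c\geq2\bigr\}.
\]
In particular, an estimate $p_n\sim c\lambda^n$ with $\lambda>1$ forces
$c\in\E$. The gaps of $\E$ do not follow from $\N$-algebraicity. They
appear because each square root in the singularity forces two large
families of periodic points, one with an excess of calls and one with an
excess of returns.

We then turn to the converse of the algebraicity theorem
(Theorem~\ref{theorem.realization}). Assume that
$p_n=c\lambda^n+O(\theta^n)$, where $c$ is a positive integer and
$1<\theta<\lambda$, and that the numbers of orbits prescribed by $(p_n)$
are nonnegative integers. We prove that $(p_n)$ counts the periodic
points of a sofic-Dyck shift if and only if its zeta function is
algebraic. The case $c=1$ gives exactly the zeta functions of the
nontrivial sofic-Dyck shifts with the specification property. This is
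the theorem of Kim, Ormes and Roush with algebraic series in place of
inverses of polynomials. Our proof uses their theorem and the
normalization method of Artin and Mazur \cite{ArMa}. When the dominant
singularity is a branch point, or is not unique, we determine the
possible exponents but not the possible series.

One may ask whether algebraicity holds for all shifts with an
unambiguous context-free language. In Section~\ref{section.dcf} we show
that it does not, even for deterministic one-counter languages and under
the specification property.

\section{Shifts and zeta functions}\label{section.shifts}

We follow \cite{LM} for symbolic dynamics and Perron--Frobenius theory.
We write $\B(X)$ for the set of blocks of a shift $X$, $\X_F$ for the
shift of sequences avoiding $F$, $L(z)$ for the generating series of a
language $L$, and $\spr$ for the spectral radius. A shift has the
\emph{specification property} if there is an integer $n$ such that, for
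all blocks $u,v$, some word $uwv$ with $|w|=n$ is a block.

A \emph{pushdown alphabet} $A=A_c\sqcup A_r\sqcup A_i$ consists of call,
return and internal letters. The \emph{balance} of a word is its number
of calls minus its number of returns. A \emph{Dyck word} has balance
zero and no prefix of negative balance. A \emph{prime} is an internal
letter or a word $awb$ with $a\in A_c$, $b\in A_r$ and $w$ a Dyck word.

A \emph{visibly pushdown automaton} pushes one symbol on a call, pops
one on a return if the stack is not empty, and ignores the stack on an
internal letter. These automata can be made deterministic and complete.
Their languages include the regular ones and are closed under Boolean
operations, product, star and taking factors \cite{AM}. By
\cite[Theorems 1 and 2]{BBD}, a shift $X$ is \emph{sofic-Dyck} if and
only if $\B(X)$ is visibly pushdown. Thus a finite union of sofic-Dyck
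shifts over a pushdown alphabet is sofic-Dyck. If $C$ is a visibly
pushdown set of nonempty words, then the shift $\Y_C$ whose blocks are
the factors of $C^*$ is also sofic-Dyck.

Every series $\zeta\in1+z\Z[[z]]$ can be written
\[
\zeta=\exp\sum_{n\geq1}p_n\frac{z^n}{n}=\prod_{n\geq1}(1-z^n)^{-o_n},
\qquad no_n=\sum_{d\mid n}\mu(n/d)\,p_d,
\]
with unique integers $p_n=p_n(\zeta)$ and $o_n=o_n(\zeta)$. For the zeta
function of a shift-invariant set, $o_n$ is the number of orbits of
length $n$. If no periodic sequence has two factorizations into words of
$C$, then the periodic concatenations of words of $C$ have zeta function
$1/(1-C(z))$ (see \cite{Keller}). We will use this fact without further
mention.

\section{Exponents of sofic-Dyck shifts}\label{section.exponent}

In this section $X$ is a sofic-Dyck shift with at least one periodic
point, $\rho\in(0,1]$ is the radius of convergence of $\zeta_X$, and
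$t=1-z/\rho$.

\subsection{Encoding of periodic points}

We start from the decomposition of periodic points of \cite{KM,BBD}. As
in \cite{BD}, we regard classes of Dyck words as letters of sofic shifts.

Fix a complete deterministic visibly pushdown automaton for $\B(X)$. A
prime induces a map on the states which does not depend on the stack. We
call this map its \emph{type}. Replacing a prime factor by a prime of
the same type changes neither membership in $\B(X)$ nor the type of an
enclosing prime. Let $S$ be the finite set of types and $y_s(z)$ the
generating series of the primes of type $s$.

An \emph{instance} of a word over $A_c\cup A_r\cup S$ is obtained by
replacing each type by a prime of that type. We give calls and returns
the weight $z$ and a type $s$ the weight $y_s$. The weight $\omega$ is
extended to words by products and to sets of words by sums. The words
over $A_c\cup S$ whose instances are blocks form a factorial language.
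It is regular, since the symbols pushed by the letters of $A_c$ are
never popped. Let $X_+$ be the sofic shift of sequences whose factors
lie in this language. In the same way we define sofic shifts $X_-$ over
$A_r\cup S$ (here the letters of $A_r$ are read on the empty stack) and
$X_0$ over $S$.

A periodic sequence whose period has nonnegative balance has a unique
factorization into calls and primes. Indeed, one has to cut exactly at
the positions where no factor of negative balance starts. The case of
nonpositive balance is symmetric. For a set $O$ of periodic orbits of
$X_+$ or of $X_-$, the corresponding periodic points of $X$ thus have
zeta function
\[
Z(O)=\prod_u\frac1{1-\omega(u)},
\]
where $u$ runs over primitive periods, one for each orbit. We obtain
\begin{equation}\label{equation.decomposition}
\zeta_X=Z(X_+)\,Z(X_-)/Z(X_0).
\end{equation}

Call a type \emph{useful} if it occurs in a periodic point of $X_+$ or
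$X_-$, or is the type of a prime factor of a prime of such a type.
Primes of useful types are blocks. The multivariate zeta function of a
sofic shift is rational \cite{BR}, so by \eqref{equation.decomposition}
the series $\zeta_X$ is a rational function of $z$ and of the useful
$y_s$.

Moreover, $y_s(\rho)<\infty$ for every useful type. Indeed, each factor
$1/(1-\omega(u))$ is dominated coefficientwise by $\zeta_X$, so that
$\omega(u)<1$ on $(0,\rho)$. If a prime of type $s'$ is a factor of a
prime of type $s$, then $z^ny_{s'}\leq y_s$ for some $n$. From now on
all types are useful.

\subsection{Levels of types}

Decomposing a prime $awb$ along the prime factorization of $w$ gives a
system $y_s=\Phi_s(z,y)$. Here $\Phi_s$ has a term $z$ for each internal
letter of type $s$, and a term $\omega(u)$ for each word
$u\in A_cS^*A_r$ of type $s$. Thus $\Phi_s$ is the commutative series of
a regular language, and it converges at the positive point
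$(\rho,y(\rho))$. At this point the weighted matrix of a trim
deterministic automaton for the language has spectral radius less than
$1$. Hence $\Phi_s$ is analytic near this point.

Draw an edge $s\to s'$ if $\Phi_s$ involves $y_{s'}$. For a strongly
connected component $H$, let
$J_H(z)=(\partial\Phi_s/\partial y_{s'})_{s,s'\in H}$, evaluated at
$(z,y(z))$. On $(0,\rho)$ the derivative $y_H'$ is positive and
$y_H'\geq J_Hy_H'$. Therefore $\spr J_H(\rho)\leq1$. We say that $H$ is
\emph{critical} if equality holds. The \emph{level} of a type is the
largest number of critical components met by a path starting at it.

The next lemma is the iteration of the Drmota--Lalley--Woods theorem
\cite[VII.6]{FS} on which \cite{BaDr} is based. We prove it in the form
we need.

\begin{lemma}\label{lemma.level}
If $s$ has level $k$, then near $\rho$ the function $y_s$ is a
convergent power series in $t^{1/2^k}$ with a negative linear
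coefficient. If $H$ is critical, some $\Phi_s$ with $s\in H$ has a
monomial of degree at least two in the variables of $H$.
\end{lemma}

\begin{proof}
We use induction on the components. Let $k$ be the largest level of a
type outside $H$ occurring in $\Phi_H$, with $k=0$ if there is none, and
let $u=t^{1/2^k}$. Substituting $z$ and the other series gives
$y_H=\Psi(u,y_H)$, with $\Psi$ analytic near $(0,y_H(\rho))$. At this
point the vector $\Psi_u$ is nonpositive and nonzero. Put $J=J_H(\rho)$.

If $H$ is not critical, then $(I-J)^{-1}$ is a positive matrix. By the
implicit function theorem, $y_H$ is analytic in $u$ with derivative
$(I-J)^{-1}\Psi_u<0$.

If $H$ is critical, let $l,r$ be positive left and right eigenvectors of
$J$ with $lr=1$. Since $l\Psi_u<0$, the matrix $(\Psi_u,\ J-I)$ has full
rank. The solutions of $y=\Psi(u,y)$ therefore form locally an analytic
curve with tangent $(0,r)$. In terms of $v=l(y_H(\rho)-y)$ it reads
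\[
y=y_H(\rho)-vr+O(v^2),\qquad u=av^2+O(v^3).
\]
Multiplying the equation by $l$ gives
$a\,l\Psi_u+\frac12\,l\Psi_{yy}(r,r)=0$. If $\Psi$ were affine in $y$,
the curve would be the line $u=0$, $y=y_H(\rho)-vr$. This is impossible,
since it contains the points $(u,y_H(z))$ for $z<\rho$ close to $\rho$.
Hence there is a monomial of degree at least two, and $a>0$. As $v>0$
for $z<\rho$, the function $v$ is a convergent series in $\sqrt u$ with
a positive linear coefficient.
\end{proof}

\subsection{Computation of the exponents}

For $j\geq1$, let $O_j^+$ be the set of periodic orbits of $X_+$ which
contain a call and in which the largest level of a type is $j$. Define
$O_j^-$ in the same way from $X_-$ and returns.

\begin{proposition}\label{proposition.halves}
If there is a critical component of level $j$, then there is $\kappa>0$
such that $Z(O_j^+)\geq\kappa t^{-1/2^j}$ and
$Z(O_j^-)\geq\kappa t^{-1/2^j}$ as $z\to\rho^-$.
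\end{proposition}

\begin{proof}
Let $H$ be such a component and fix $s\in H$. Let $M_n$ be the set of
pairs $(u,v)\in(A_cS^*)^n\times(S^*A_r)^n$ such that $usv$ has type $s$,
and let $U_n$, $V_n$ be its two projections. The derivative
$\partial\Phi_{s'}/\partial y_{s''}$ is the sum of $\omega(u)\omega(v)$
over the pairs in $A_cS^*\times S^*A_r$ such that $us''v$ has type $s'$.
Hence
\begin{equation}\label{equation.contexts}
(J_H^n)_{ss}=\sum_{(u,v)\in M_n}\omega(u)\omega(v)
\leq\omega(U_n)\,\omega(V_n).
\end{equation}

The sets $U=\bigcup_nU_n$ and $V=\bigcup_nV_n$ are regular submonoids.
Indeed, they are read, forwards and backwards respectively, along the
closed paths at $s$ in $H$, each edge carrying a regular language. They
contain only types of level at most $j$. By Lemma~\ref{lemma.level},
some word of $A_cS^*A_r$ whose type is in $H$ contains two occurrences
of types of $H$. Following the second occurrence shows that a type of
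$H$ occurs in $U$. Following the first shows the same for $V$.

Let $T_+\subseteq X_+$ and $T_-\subseteq X_-$ be the irreducible sofic
shifts whose blocks are the factors of $U$ and of $V$. Let $N_\pm(z)$ be
the weighted adjacency matrices of their minimal right-resolving
presentations. Choose a block $m$ of $T_+$ which contains a call and a
type of $H$, and such that all paths labeled $m$ end in the same state
\cite[Section 3.3]{LM}. A periodic point of $T_+$ containing $m$ labels
exactly one bi-infinite path. The set $O\subseteq O_j^+$ of orbits of
these points thus satisfies
\begin{equation}\label{equation.magic}
Z(O)\,\det(I-N_+(z))=\det(I-N'(z)),
\end{equation}
where $N'$ is obtained from a higher edge graph of the presentation by
deleting the edges which spell $m$. By irreducibility,
$\spr N'(z)<\spr N_+(z)$ for $0<z\leq\rho$. If $\spr N_+(z)=1$ for some
$z<\rho$, then the left side of \eqref{equation.magic} is zero and the
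right side is positive. Hence $\spr N_+(\rho)\leq1$, and similarly
$\spr N_-(\rho)\leq1$.

We claim that both are equalities. Evaluate all weights at $\rho$.
Multiplying the weights of the calls by any $\theta\in(0,1)$ makes the
spectral radius of $N_+$ less than $1$, so that
$\sum_n\theta^n\omega(U_n)<\infty$. If $\spr N_+(\rho)<1$, this also
holds for some $\theta>1$. Thus $\limsup\omega(U_n)^{1/n}\leq1$, with
strict inequality if $\spr N_+(\rho)<1$. The same is true of $V_n$ and
$N_-$. Since $H$ is critical, $\limsup((J_H^n)_{ss})^{1/n}=1$, and the
claim follows from \eqref{equation.contexts}.

Now $\det(I-N_+(\rho))=0$, so Lemma~\ref{lemma.level} gives
$\det(I-N_+(z))=O(t^{1/2^j})$. The right side of \eqref{equation.magic}
has a positive limit. This proves the bound for $O_j^+$. The proof for
$O_j^-$ is the same.
\end{proof}

\begin{theorem}\label{theorem.exponent}
Let $X$ be a sofic-Dyck shift with at least one periodic point. Then
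$\zeta_X(z)\sim\kappa(1-z/\rho)^{-c}$ as $z\to\rho^-$, with $\kappa>0$ and
\[
c\in\E=\{2-2^{-k}\mid k\geq0\}\cup\{x\in\Z[\tfrac12]\mid x\geq2\}.
\]
The ramification index $e$ of $\zeta_X$ at $\rho$ is a power of two, and
$c\geq2-2/e$. Conversely, every element of $\E$ is the exponent of a
mixing sofic-Dyck shift.
\end{theorem}

\begin{proof}
Let $K$ be the largest level of a useful type, with $K=0$ if there is
none. Since $\zeta_X$ is a rational function of $z$ and the $y_s$, it is
meromorphic in $t^{1/2^K}$. Hence $e$ divides $2^K$ and
$c\in2^{-K}\Z$. If $K=0$, then $\rho$ is a pole by Pringsheim's theorem,
and $c$ is a positive integer.

If $K\geq1$, there are critical components of each level $1,\dots,K$.
The $2K$ sets $O_j^\pm$ correspond to pairwise disjoint sets of periodic
points of $X$. By Proposition~\ref{proposition.halves},
\[
c\geq2\sum_{j=1}^K2^{-j}=2-2^{1-K}\geq2-2/e.
\]
The only multiples of $2^{-K}$ in $[2-2^{1-K},2)$ are $2-2^{1-K}$ and
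$2-2^{-K}$. Thus $c\in\E$.

For the converse, take calls $a_j$, returns $b_j$, and internal letters
$i,d_j,d'_j$. Define visibly pushdown languages by $F_0=\{i\}$ and
\[
C_j=\{a_j,b_j\}\cup F_j,\qquad
D_j=\{\text{Dyck words of }C_j^*\},\qquad F_{j+1}=d_jD_jd'_j.
\]
Put $Y_j=\Y_{C_j}$ and $\delta_j=1-C_j(z)$. The blocks of $Y_j$ are the
factors of $D_j$. A periodic point of $Y_{j+1}$ is a concatenation of
words of $C_{j+1}$ if it contains one of $a_{j+1},b_{j+1},d_j,d'_j$, and
is a point of $Y_j$ otherwise. Hence
$\zeta_{Y_k}=1/(\delta_0\cdots\delta_k)$. The equation
$D_j=1+F_jD_j+z^2D_j^2$ gives
\[
\delta_0=1-3z,\qquad
\delta_{j+1}=1-3z+\tfrac12\Bigl(\sqrt{\delta_j(\delta_j+4z)}-\delta_j\Bigr).
\]
By induction and Pringsheim's theorem, $\delta_j$ converges and is
positive on $[0,1/3)$, and has order $(1-3z)^{1/2^j}$ at $1/3$.

The full shift $Y_0$ has exponent $1$. For $k,m\geq1$, take the union of
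$m$ copies of $Y_k$ which share the letters of $Y_{k-1}$ and no others.
Its zeta function is $\zeta_{Y_{k-1}}\delta_k^{-m}$, with exponent
$2+(m-2)2^{-k}$. These numbers exhaust $\E\setminus\{1\}$.

To obtain a mixing shift, let $C=\bigcup_{h=1}^m\#_h0^\ell D_k^{(h)}$,
where $D_k^{(h)}$ is the $h$-th copy of $D_k$ and $\#_h,0$ are new
internal letters. The lengths of the words of $C$ are coprime, so $\Y_C$
is mixing. Its zeta function is the previous one divided by $1-C(z)$.
Since $D_k(1/3)=3$, we have $C(1/3)<1$ for large $\ell$, and the
exponent is unchanged.
\end{proof}

\begin{example}
The series $1/(\delta_0\delta_2)$ is $\N$-algebraic and all its numbers
$o_n$ are nonnegative. Its exponent is $5/4$, so it is not the zeta
function of a sofic-Dyck shift.
\end{example}

\section{Algebraic series with integer coefficients}\label{section.series}

In this section we show that an algebraic series is given, up to a
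polynomial, by a system of equations with few monomials, all of high
degree in $z$. The system will later be written inside a shift of finite
type.

Fix $0<R<1$. Let $\Hol$ be the ring of series in $\Z[[z]]$ whose radius
of convergence exceeds $R$. We put $\|f\|=\sum|f_n|R^n$ and write
$f_{\leq m}$ for the truncation of $f$ at degree $m$. The norm of a
polynomial in variables $Y=(Y_1,\dots,Y_s)$ over $\Hol$ is the sum of
the norms of its coefficients. The ring $\Hol$ was studied by Harbater
\cite{Harbater}, and the first lemma belongs to his theory.

\begin{lemma}\label{lemma.bezout}
Let $d_1,\dots,d_p\in\Hol$ have no common zero in $|z|\leq R$, and
assume that their constant terms have greatest common divisor $1$. Then
they generate the unit ideal of $\Hol$.
\end{lemma}

\begin{proof}
The ideal contains a series $u$ with $u(0)=1$. On a slightly larger disc
there are holomorphic functions $a_i$ with $\sum a_id_i=1$, and we may
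take their coefficients to be real. Choose recursively series $v_i$ with
coefficients in $[0,1)$ such that $a_i-uv_i$ has integer coefficients.
As $R<1$, we have $a_i-uv_i\in\Hol$. Now
\[
1=\sum(a_i-uv_i)d_i+u\sum v_id_i.
\]
Since $u$ is a unit of $\Z[[z]]$, the series $\sum v_id_i$ has integer
coefficients. It therefore lies in $\Hol$.
\end{proof}

The next lemma adapts the argument of Artin and Mazur \cite{ArMa} to
$\Hol$. We use the fact that finitely generated rings are excellent
\cite[Chapters 12 and 13]{Matsumura}. In particular, the normalization
of a finitely generated domain is finitely generated, and the
completions of its local rings are domains.

\begin{lemma}\label{lemma.jacobian}
Let $h\in\Hol$ be algebraic. There are $f\in\Hol^s$ with $f_1=h$ and a
column $Q$ of polynomials of $\Z[z,Y]$ such that $Q(z,f)=0$ and the
Jacobian matrix $Q_Y(z,f)$ has a left inverse over $\Hol$.
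\end{lemma}

\begin{proof}
Let $\Lambda$ be the normalization of $\Z[z,h]$. It is contained in
$\Z[[z]]$, which is integrally closed. On the disc of convergence of
$h$, its elements are meromorphic and integral over the holomorphic
functions, hence holomorphic. Thus $\Lambda\subseteq\Hol$. Let
$f_1=h,f_2,\dots,f_s$ generate $\Lambda$ over $\Z[z]$, and write
$\Lambda=\Z[z,Y]/(Q)$.

Let $|\alpha|\leq R$. The curve defined by $\Lambda\otimes\mathbb Q$ is
normal, hence smooth, so $(Q_z,Q_Y)$ has rank $s$ at
$(\alpha,f(\alpha))$. Differentiating $Q(z,f(z))=0$ gives $Q_z=-Q_Yf'$.
Therefore $Q_Y$ has rank $s$ at this point.

Let $p$ be a prime number and let $\widehat\Lambda$ be the completion of
$\Lambda$ at the maximal ideal $\Lambda\cap(p,z)\Z[[z]]$. The inclusions
$\Z[z]\subseteq\Lambda\subseteq\Z[[z]]$ induce maps
$\Z_p[[z]]\to\widehat\Lambda\to\Z_p[[z]]$ whose composite is the
identity. The second map is a surjection from a domain of dimension at
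most two onto a ring of dimension two, so it is an isomorphism. Hence
$p$ and $z$ generate the maximal ideal of $\widehat\Lambda$. This means
that $Q_Y(0,f(0))$ has rank $s$ modulo $p$.

By Lemma~\ref{lemma.bezout}, the minors of order $s$ of $Q_Y(z,f)$
generate the unit ideal. Cramer's rule then gives a left inverse.
\end{proof}

\begin{proposition}\label{proposition.system}
Let $h\in\Hol$ be algebraic and let $\ell\geq1$. There are an integer
$j\geq\ell$, a polynomial $h_0\in\Z[z]$ and polynomials
$P_1,\dots,P_s\in z^\ell\Z[z,Y]$ with $\sum\|P_i\|\leq1$ such that the
unique solution $y\in\Z[[z]]^s$ of $y=P(z,y)$ satisfies
\[
h=h_0+z^jy_1,\qquad\|y_1\|\leq1.
\]
\end{proposition}

\begin{proof}
Take $f$ and $Q$ from Lemma~\ref{lemma.jacobian}, and let $M$ be a left
inverse of $Q_Y(z,f)$. The vector $f-f_{\leq m}$ is a fixed point of
\[
\Theta(Y)=Y-M_{\leq m}\,Q(z,f_{\leq m}+Y).
\]
The terms of degree $0$ and $1$ in $Y$ are $-M_{\leq m}Q(z,f_{\leq m})$
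and $(I-M_{\leq m}Q_Y(z,f_{\leq m}))Y$. They are divisible by $z^{m+1}$
and their norms tend to $0$ as $m\to\infty$. The other terms have total
norm bounded independently of $m$.

Put $P=z^{-j}\Theta(z^jY)$. This multiplies the terms of degree $d$ by
$z^{j(d-1)}$. First choose $j\geq\ell$ such that the terms of degree at
least two have total norm at most $1/2$ for every $m$. Then choose
$m\geq j+\ell$ so large that the remaining terms have total norm at most
$1/2$ and that $y=z^{-j}(f-f_{\leq m})$ satisfies $\|y_1\|\leq1$. We
take $h_0=h_{\leq m}$. The solution is unique because $z$ divides $P$.
\end{proof}

\section{Realization of zeta functions}\label{section.realization}

We call $\zeta\in1+z\Z[[z]]$ a \emph{Perron series of order $c$}, where
$c$ is a positive integer, if there are real numbers $1<\theta<\lambda$
such that
\[
o_n(\zeta)\geq0\quad(n\geq1),\qquad p_n(\zeta)=c\lambda^n+O(\theta^n).
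\]
We then put $\rho=1/\lambda$ and $g=1/\zeta$, and fix $R$ with
$\rho<R<1/\theta$. The series $g$ lies in $\Hol$, and its only zero in
$|z|\leq R$ is $\rho$, with multiplicity $c$.

The theorem of Kim, Ormes and Roush \cite{KOR} reads as follows. Let
$q\in\Z[z]$ with $q(0)=1$. Assume that $q$ has a simple positive zero
smaller than the moduli of its other zeros, and that $o_n(1/q)\geq0$ for
all $n$. Then $q=\det(I-zN)$ for a primitive matrix $N$ over $\N$.

\subsection{Approximation by a shift of finite type}

\begin{lemma}\label{lemma.approximation}
Let $\zeta=1/g$ be a Perron series of order $1$. There is a primitive
matrix $N$ over $\N$ such that, with $q=\det(I-zN)$ and $r=1/\spr N$, we
have $r<R$, $g(r)<0$, and $C=1-g/q\in z\N[[z]]$.
\end{lemma}

\begin{proof}
For $m\geq k$, let $q=g_{\leq m}+z^k$. As $k\to\infty$, we have
$\|q-g\|\to0$ uniformly in $m$. By Rouch\'e's theorem, for large $k$ the
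polynomial $q$ has exactly one zero $r$ in $|z|\leq R$. This zero is
simple and real, and tends to $\rho$. By the maximum principle,
$\tilde q=q/(1-z/r)$ tends uniformly on the disc to $g/(1-z/\rho)$,
which has no zero there. Write $1/q=\sum b_nz^n$. Cauchy's estimates
give
\[
p_n(1/q)=r^{-n}+O(nR^{-n}),\qquad b_n=r^{-n}/\tilde q(r)+O(R^{-n}),
\]
uniformly for large $k$ and $m\geq k$. Hence there are $n_0$ and
$\kappa,\kappa'>0$, independent of $k$ and $m$, such that
$|b_n|\leq\kappa'r^{-n}$ for all $n$, while $o_n(1/q)>0$ and
$b_n\geq\kappa r^{-n}$ for $n\geq n_0$.

Fix a large $k>n_0$, with $r\geq\rho/2$ for all $m\geq k$. For $n<k$ we
have $o_n(1/q)=o_n(\zeta)\geq0$. The theorem of Kim, Ormes and Roush
thus provides $N$ for each $m$, and in particular all $b_n$ are
nonnegative. Now $C=(z^k-\sum_{i>m}g_iz^i)/q$. Its coefficients $C_n$
are nonnegative for $n\leq m$. For $n>m\geq k+n_0$, we have
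\[
r^nC_n\geq\kappa r^k-\kappa'\|g-g_{\leq m}\|.
\]
Also $-g(r)=q(r)-g(r)\geq r^k-\|g-g_{\leq m}\|$. Both lower bounds are
positive for large $m$.
\end{proof}

\subsection{Construction of the shift}

\begin{proposition}\label{proposition.simple}
Every algebraic Perron series of order $1$ is the zeta function of a
sofic-Dyck shift with the specification property.
\end{proposition}

\begin{proof}
Take $N,q,r,C$ from Lemma~\ref{lemma.approximation}, so that
$\zeta=1/(q(1-C))$. Let $W$ be the edge shift of $N$, whose zeta
function is $1/q$. We will build a set $\Gamma$ with generating series
$C$ whose long words consist of a marker followed by a path of $W$. In
this way $\Y_\Gamma$ has no periodic points other than those of $W$ and
the concatenations of words of $\Gamma$.

Fix a vertex $o$ and let $E$ be the set of first return paths at $o$. We
have
\[
G:=E^*(z)=\frac1{1-E(z)}=\frac{q_0}{q},
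\]
where $q_0=\det(I-zN_0)$ and $N_0$ is obtained by deleting $o$. Since
$\spr N_0<\spr N$, we can decrease $R$, keeping $r<R$, so that $q_0$ has
no zero in $|z|\leq R$. Then $h=(q-g)/q_0$ is an algebraic element of
$\Hol$, and
\[
C=hG,\qquad h(r)>0,\qquad E(r)=1.
\]

\smallskip\noindent\emph{Calls and returns.}
Since $r<1$, the set $E$ contains two distinct paths $b,b'$. Let
$E_n=\{b^ix\mid0\leq i<n,\ x\in E\setminus\{b\}\}$. This is a prefix
code, and for $n\geq2$ the lengths of its words are coprime because $N$
is primitive. As $E(R)>1$, we can fix $n\geq2$ with $E_n(R)>1$. By the
renewal theorem, the number $u_d$ of words of length $d$ in $E_n^*$
satisfies
\begin{equation}\label{equation.names}
u_dR^d\longrightarrow\infty.
\end{equation}
We use $\op=b'b^nb'$ and $\cl=b'b^{n+1}b'$ as brackets. In a product of
words of $E_n\cup\{\op,\cl\}$, they occur only as factors of the
product, as one sees from the maximal runs of $b$ in its factorization
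over $E$.

For a path $w$, let $\hat w$ be obtained by replacing the last edge of
each occurrence of $\op$ in $w$ by a call letter, and the last edge of
each occurrence of $\cl$ by a return letter. The edges themselves are
internal letters. This map is injective, preserves length and
regularity, and induces a conjugacy from $W$ onto a shift $\widehat W$.

\smallskip\noindent\emph{The algebraic part.}
Apply Proposition~\ref{proposition.system} to $h$ with a large $\ell$.
Write each $P_i$ as a sum of monomials $\pm z^dY_{i_1}\cdots Y_{i_p}$,
repeated according to the absolute values of the coefficients. We always
have $d\geq\ell$, and at most $R^{-d}$ monomials have a given $d$. By
\eqref{equation.names}, if $\ell$ is large we can assign to the
monomials pairwise distinct words $w\in E_n^*$ with
$|\op\,w\,\cl|=d$. To a monomial of $P_i$ we associate the rule
\[
Y_i\longrightarrow\op\;w\;Y_{i_1}\cdots Y_{i_p}\;\cl,
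\]
together with the sign of the monomial.

The brackets and the words $w$ determine the derivation tree of a
generated word. Let $K^+$ and $K^-$ be the sets of words generated by
$Y_1$ for which the product of the signs is $+$ and $-$ respectively.
The signed generating series of the variables solve $y=P(z,y)$, so
\[
y_1=K^+(z)-K^-(z).
\]
The set $K^+\cup K^-\subseteq E^*$ is a prefix code, since the first
bracket of each word is closed at its end. The sets $\widehat{K^\pm}$
are visibly pushdown. Indeed, an automaton can guess the rules, push the
current rule and the position in it at each call, restore them at the
matching return, and keep the sign in its state.

Define
\[
T^-=E^*\setminus bK^-E^*b,\qquad
T^+=(E^*\setminus bE^*b)\cup bK^+E^*b.
\]
The image of $bK^\pm E^*b$ under $w\mapsto\hat w$ consists of the words
of the regular set $\widehat{bE^*b}$ with a prefix in
$b\widehat{K^\pm}$. Hence the sets $\widehat{T^\pm}$ are visibly
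pushdown. With $\beta=z^{2|b|}$, we have
$T^+(z)+T^-(z)=(2-\beta+\beta y_1)G$. Put $j'=j-2|b|$. Then
\[
C=z^{j'}\bigl(T^+(z)+T^-(z)\bigr)+h_1G,\qquad h_1=h_0-z^{j'}(2-\beta).
\]
If $\ell$ is large, then $j'\geq1$ and
$h_1(r)\geq h(r)-R^j-2R^{j'}>0$.

\smallskip\noindent\emph{The rational part.}
Write $h_1=\sum_ia_iz^i$. By the Perron--Frobenius theorem,
$r^p\sum_ia_iN^{p-i}$ tends to $h_1(r)$ times a positive matrix as
$p\to\infty$. Fix $p>\deg h_1$ such that the row $(\nu_v)$ of index $o$
of $\sum_ia_iN^{p-i}$ is positive. If $\Pi_v$ is the set of paths from
$v$ to $o$, then $h_1G$ and $z^p\sum_v\nu_v\Pi_v(z)$ differ by a
polynomial.

Thus $C$ differs by a polynomial from a finite sum
$\sum_\alpha z^{n_\alpha}T_\alpha(z)$, where $n_\alpha\geq1$ and each
$T_\alpha$ is $T^+$, $T^-$ or some $\Pi_v$. Take words $m_\alpha$ of
length $n_\alpha$ made of new, pairwise distinct internal letters, and
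consider $\bigcup_\alpha m_\alpha\widehat{T_\alpha}$. Since
$C\in z\N[[z]]$, we can delete finitely many words, and add finitely
many words made of further new and distinct internal letters, to obtain
a visibly pushdown language $\Gamma$ with $\Gamma(z)=C$.

\smallskip\noindent\emph{Periodic points.}
Let $X=\Y_\Gamma$. The first letters of the words of $\Gamma$ occur at
no other position in these words. The periodic points containing such a
letter are the periodic concatenations of words of $\Gamma$, and
contribute $1/(1-C)$. The other periodic points contain no new letter
and lie in $\widehat W$. Moreover $\widehat W\subseteq X$, since every
path is a factor of arbitrarily long words of $\Pi_o$. Hence
$\zeta_X=1/(q(1-C))=\zeta$.

\smallskip\noindent\emph{Specification.}
Let $k\geq1$ exceed the lengths of the deleted words. Note that
$T^\pm$ contains $b'E^*$ and $E^*b'$. Consider a word
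$m_\alpha\hat w$ of $\Gamma$. Any prefix of it extends on the right to a
word of $\Gamma$ by a bounded number of letters: complete the marker,
follow a shortest path to $o$, and append $b'^k$. Any suffix extends on
the left in the same way. First keep $|\cl|$ more edges of $w$, so that
the calls and returns of the suffix are preserved (if there are fewer,
keep the whole word). Then prepend a path of bounded length which goes
from the initial vertex of $T_\alpha$ to $o$ by a shortest path, follows
$b'^k$, and reaches the required vertex. Finally prepend $m_\alpha$.

Consequently every block of $X$ extends to a word of $\Gamma^*$ by a
bounded number of letters on each side. Since $\Gamma$ has words of all
large lengths, $X$ has the specification property.
\end{proof}

\subsection{Characterization of the zeta functions}

\begin{lemma}\label{lemma.splitting}
An algebraic Perron series of order $c$ is a product of $c$ algebraic
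Perron series of order $1$.
\end{lemma}

\begin{proof}
Assume $c\geq2$. Let $\phi=\prod_n(1-z^n)^{a_n}$, where $a_n$ is the
integer part of $\frac1n\sum_{d\mid n}\mu(n/d)\lambda^d$. Then
$p_n(1/\phi)=\lambda^n+O(n^2)$. Thus $\phi\in\Hol$, and its only zero in
$|z|\leq R$ is a simple zero at $\rho$.

Let $\tilde g$ be the derivative of order $c-1$ of $g$. The series
$g/\phi$ and $\tilde g/\phi$ lie in $\Hol$ and have no common zero in
the disc, and the first has constant term $1$. By
Lemma~\ref{lemma.bezout}, $\phi=ug+v\tilde g$ with $u,v\in\Hol$. The
series $g_1=u_{\leq m}g+v_{\leq m}\tilde g$ is algebraic, has constant
term $1$ and vanishes at $\rho$. For large $m$, Rouch\'e's theorem shows
that this zero is simple and is the only one in the disc. Hence
$p_n(1/g_1)=\lambda^n+O(R^{-n})$. Put
\[
\zeta_1=\frac1{g_1}\prod_{n<n_1}(1-z^n)^{o_n(1/g_1)},\qquad
\zeta_2=\zeta/\zeta_1^{\,c-1}.
\]
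For $n<n_1$ we have $o_n(\zeta_1)=0$ and $o_n(\zeta_2)=o_n(\zeta)$.
Since $o_n(1/g_1)\sim\lambda^n/n$ and $o_n(\zeta)\sim c\lambda^n/n$,
both $\zeta_1$ and $\zeta_2$ are Perron series of order $1$ when $n_1$
is large.
\end{proof}

\begin{theorem}\label{theorem.realization}
A Perron series of any order is the zeta function of a sofic-Dyck shift
if and only if it is algebraic. The zeta functions of the sofic-Dyck
shifts with the specification property and more than one point are
exactly the algebraic Perron series of order $1$.
\end{theorem}

\begin{proof}
Algebraicity is necessary by \cite{BBD,BD}. It is sufficient by
Lemma~\ref{lemma.splitting} and Proposition~\ref{proposition.simple},
since zeta functions multiply under disjoint unions.

It remains to recall why the zeta function of a shift $X$ with the
specification property and more than one point is a Perron series of
order $1$. Such a shift has entropy $\log\lambda>0$. By \cite{Bertrand}
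it has a nonempty synchronizing block $v$, that is, $uvw$ is a block
whenever $uv$ and $vw$ are. By \cite{Bowen} it has a unique measure of
maximal entropy, which has full support, so its proper subshifts have
smaller entropy. The number of blocks of length $n$ avoiding $v$ is
therefore $O(\theta^n)$ for some $\theta\in(1,\lambda)$.

Let $X'$ be the set of points of $X$ avoiding $v$. Let $C$ be the set of
words $w$ such that $wv$ is a block which begins with $v$ and has
exactly two occurrences of $v$. Then $\zeta_X=\zeta_{X'}/(1-C(z))$, and
the functions $\log\zeta_{X'}$ and $C(z)$ are holomorphic in
$|z|<1/\theta$. Every block can be joined to $v$ on both sides by words
of a fixed length. Hence there is $\kappa>0$ such that, for all large
$n$, at least $\kappa\lambda^n$ points of period $n$ contain $v$. It
follows that $C(1/\lambda)=1$ and that the lengths of the words of $C$
are coprime. Thus $1/\lambda$ is a simple zero of $1-C(z)$, and the only
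zero in a slightly larger disc. This gives the required estimate for
$p_n$.
\end{proof}

\begin{corollary}
A series $f\in1+z\Z[[z]]$ is algebraic if and only if $f/(1-kz)$ is the
zeta function of a sofic-Dyck shift for all large integers $k$.
\end{corollary}

\begin{proof}
If $f$ is algebraic, then $|p_n(f)|\leq a^n$ for some $a>1$. For large
$k$ and all $n$,
\[
n\,o_n\bigl(f/(1-kz)\bigr)\geq k^n-\sum_{1\leq d\leq n/2}k^d-na^n\geq0.
\]
So $f/(1-kz)$ is an algebraic Perron series of order $1$. The converse
follows from \cite{BBD}.
\end{proof}

\begin{example}
The series $(1-9z)^{-1/3}$ has integer coefficients, and
$p_n=3^{2n-1}$. By Theorem~\ref{theorem.exponent}, no sofic-Dyck shift
has these numbers of periodic points. By
Theorem~\ref{theorem.realization}, some sofic-Dyck shift with the
specification property has exactly $10^n+3^{2n-1}$ points of period $n$
for every $n$.
\end{example}

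\section{Deterministic context-free shifts}\label{section.dcf}

In this section we show that visibility of the stack cannot be replaced
by determinism in the algebraicity theorem. We use a classical pair of
languages with a lacunary intersection (see \cite{Flajolet}):
\[
L_1=\{a^nb^n\mid n\geq1\}^+,\qquad L_2=a\,\{b^na^{2n}\mid n\geq1\}^*\,b^+.
\]
Both are deterministic one-counter languages with rational generating
series. Their intersection consists of the words
$aba^2b^2a^4b^4\cdots a^{2^k}b^{2^k}$, of length $2^{k+2}-2$, for
$k\geq0$.

Over $\{a,b,\#,\$\}$, let $F$ be the set of words
$\#u_1\#u_2\#\cdots\#u_n\#$ with $n\geq2$, $u_i\in\{a,b\}^*$,
$u_1\notin L_1$ and $u_n\notin L_2$.

\begin{theorem}\label{theorem.dcf}
The shift $X=\X_F$ has the specification property, and $\B(X)$ is a
deterministic one-counter language. Its zeta function is meromorphic in
the unit disc and has the unit circle as a natural boundary. In
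particular, it is not algebraic.
\end{theorem}

\begin{proof}
The letter $\$$ occurs in no word of $F$. Hence $\B(X)$ is the set of
all words without a factor in $F$, and $u\$v$ is a block whenever $u$
and $v$ are.

Call \emph{segment} a word over $\{a,b\}$ lying between two letters
$\#$. An automaton for $\B(X)$ tests the successive segments for
membership in $L_1$ until one of them fails. It then tests the following
segments for membership in $L_2$, and rejects if one of them fails. A
failure takes effect when the closing $\#$ is read. The automaton
restarts at each $\$$, and empties its counter by $\varepsilon$-moves
between tests. Only one test runs at a time, so it is a deterministic
one-counter automaton.

Put $U=1/(1-2z)$. The same description shows that the blocks without
$\$$ have the rational generating series
\[
V=U+\frac{zU^2}{1-zL_1(z)}\Bigl(1+\frac{z(U-L_1(z))}{1-zL_2(z)}\Bigr).
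\]
The periodic points containing $\$$ contribute $1/(1-zV)$, and those
over $\{a,b\}$ contribute $U$. In any other periodic sequence, each
segment is followed by a copy of every segment. Such a sequence is thus
in $X$ if and only if all its segments are in $L_1$ or all are in $L_2$.
By inclusion and exclusion,
\[
\zeta_X(z)=\frac{1-\sum_{k\geq2}z^{2^k-1}}
{(1-zV)(1-2z)(1-zL_1(z))(1-zL_2(z))}.
\]
The denominator is rational, and the result follows from Hadamard's gap
theorem.
\end{proof}

For sofic-Dyck shifts, the realization problem remains open for series
which are not Perron series, in particular when the dominant singularity
is a branch point. Theorem~\ref{theorem.exponent} shows that the
ramification index $e$ must then be a power of two, with $c\geq2-2/e$.
We do not know which further conditions are needed.

\begin{thebibliography}{99}

\bibitem{AM} R.~Alur and P.~Madhusudan. Adding nesting structure to
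words. \emph{J. ACM}, 56(3), 2009.

\bibitem{ArMa} M.~Artin and B.~Mazur. On periodic points.
\emph{Ann. of Math.}, 81:82--99, 1965.

\bibitem{BaDr} C.~Banderier and M.~Drmota. Formulae and asymptotics for
coefficients of algebraic functions. \emph{Combin. Probab. Comput.},
24:1--53, 2015.

\bibitem{BBD} M.-P. B\'eal, M.~Blockelet, and C.~Dima. Sofic-Dyck
shifts. \emph{Theoret. Comput. Sci.}, 609:226--244, 2016.
arXiv:1305.7413.

\bibitem{BD} M.-P. B\'eal and C.~Dima. $\N$-algebraicity of zeta
functions of sofic-Dyck shifts. arXiv:1501.05843, 2015.

\bibitem{BR} J.~Berstel and C.~Reutenauer. Zeta functions of formal
languages. \emph{Trans. Amer. Math. Soc.}, 321:533--546, 1990.

\bibitem{Bertrand} A.~Bertrand. Specification, synchronisation, average
length. In \emph{Coding Theory and Applications}, LNCS 311, pages
86--95. Springer, 1988.

\bibitem{Bowen} R.~Bowen. Some systems with unique equilibrium states.
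\emph{Math. Systems Theory}, 8:193--202, 1974.

\bibitem{BH} M.~Boyle and D.~Handelman. The spectra of nonnegative
matrices via symbolic dynamics. \emph{Ann. of Math.}, 133:249--316, 1991.

\bibitem{Flajolet} P.~Flajolet. Analytic models and ambiguity of
context-free languages. \emph{Theoret. Comput. Sci.}, 49:283--309, 1987.

\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic
Combinatorics}. Cambridge University Press, 2009.

\bibitem{Harbater} D.~Harbater. Convergent arithmetic power series.
\emph{Amer. J. Math.}, 106:801--846, 1984.

\bibitem{Keller} G.~Keller. Circular codes, loop counting, and
zeta-functions. \emph{J. Combin. Theory Ser. A}, 56:75--83, 1991.

\bibitem{KOR} K.~H. Kim, N.~S. Ormes, and F.~W. Roush. The spectra of
nonnegative integer matrices via formal power series.
\emph{J. Amer. Math. Soc.}, 13:773--806, 2000.

\bibitem{KM} W.~Krieger and K.~Matsumoto. Zeta functions and topological
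entropy of the Markov-Dyck shifts. \emph{M\"unster J. Math.},
4:171--184, 2011.

\bibitem{LM} D.~Lind and B.~Marcus. \emph{An Introduction to Symbolic
Dynamics and Coding}. Cambridge University Press, 1995.

\bibitem{Matsumura} H.~Matsumura. \emph{Commutative Algebra}. Second
edition, Benjamin/Cummings, 1980.

\end{thebibliography}

\end{document}
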